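\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\BD}{\mathcal{BD}}
\newcommand{\ATRIV}{\mathcal{TRIV}_{-}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\mto}{\rightsquigarrow}
\newcommand{\gI}{\mathsf{I}}
\newcommand{\gP}{\mathsf{P}}
\newcommand{\gB}{\mathsf{B}}
\newcommand{\gE}{\mathsf{E}}
\newcommand{\gC}{\mathsf{C}}
\newcommand{\gD}{\mathsf{D}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{The finite basis problem for upsets of De Morgan lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm which decides whether the logic of a finite family of arbitrary upsets of finite De~Morgan lattices has a finite Hilbert-style axiomatization, and which finds one whenever one exists. For families of filters we list the finitely axiomatizable logics explicitly. Apart from finitely many cases, they form three chains indexed by the odd cycles. We also remove the hypothesis of finitarity from P\v{r}enosil's characterizations of the finitely generated logics of prime upsets and of filters.
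\end{abstract}

\maketitle

\section{Introduction}

Belnap--Dunn logic $\BD_1$ is determined by the four-element De~Morgan lattice $\mathbf{DM}_1$ with the designated set $\{\mathsf{t},\mathsf{b}\}$. Classical logic is determined by the two-element Boolean algebra with its top element designated. Call these matrices $\mathbb{DM}_1$ and $\mathbb{B}_1$. Each of the two logics is axiomatized by finitely many rules, but the logic of $\mathbb{DM}_1\times\mathbb{B}_1$ is not~\cite{prenosil-lattice}. If we replace the second factor by $\langle\mathbf{DM}_1,\{\mathsf{t}\}\rangle$, finitely many rules suffice again. How can one tell, by inspecting a matrix, which of these two things happens?

Finite matrices with no finite Hilbert-style axiomatization have been known since the 1970's~\cite{wronski}, although a finite multiple-conclusion axiomatization always exists~\cite{shoesmith-smiley}. Rivieccio~\cite{rivieccio} found such a matrix among the models of $\BD_1$. The corresponding question about the equations of a finite algebra is undecidable by a theorem of McKenzie~\cite{mckenzie}.

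The work closest to ours is that of P\v{r}enosil~\cite{prenosil-upsets}. He considers the logic $\BD_\infty$ of all upsets of De~Morgan lattices and asks how to axiomatize its \emph{finitely generated} extensions, those determined by finitely many finite matrices. He obtains a finite Hilbert-style axiomatization when all the upsets are prime, and a finite Gentzen-style axiomatization when they are all filters. We settle the Hilbert-style problem with no assumption on the upsets (see Theorem~\ref{thm: main}).

\begin{theorem*}
It is decidable whether the logic of a given finite family of upsets of finite De~Morgan lattices has a finite Hilbert-style axiomatization. If it has one, then it is axiomatized relative to $\BD_\infty$ by its rules in $\kappa(n)$ variables, where $n$ bounds the size of the lattices and $\kappa$ is a computable function.
\end{theorem*}

Our function $\kappa$ is triply exponential in $n\log n$. We make no claim that this is optimal, and we do not determine the complexity of the decision problem.

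For filters the answer can be written down. Let $\mathbb{P}_1$ be the three-element matrix of the Logic of Paradox, let $\mathbb{E}:=\langle\mathbf{DM}_1,\{\mathsf{t}\}\rangle$, and let $\mathbb{C}_\ell$ be the matrix which Section~\ref{sec: filters} associates with the cycle of length $\ell$. In particular, $\mathbb{C}_1$ is the strong Kleene matrix. Let $\ATRIV$ be the logic consisting of all rules with at least one premise. The following is Theorem~\ref{thm: filters}.

\begin{theorem*}
A finitely generated extension of $\BD_1$ is finitely axiomatizable if and only if it is $\LL$ or $\LL\cap\ATRIV$, where $\LL$ is the logic of one of the families
\[
\emptyset,\quad \{\mathbb{DM}_1\},\quad \{\mathbb{DM}_1\times\mathbb{E}\},\quad \{\mathbb{DM}_1\times\mathbb{E},\mathbb{P}_1\},\quad \{\mathbb{D}\},\quad \{\mathbb{D}\times\mathbb{P}_1\},\quad \{\mathbb{D},\mathbb{P}_1\}
\]
with $\mathbb{D}\in\{\mathbb{B}_1,\mathbb{E},\mathbb{C}_1,\mathbb{C}_3,\mathbb{C}_5,\dots\}$.
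\end{theorem*}

Finally, it is asked in~\cite{prenosil-upsets} whether finitarity is needed in the two theorems which characterize finitely generated logics by proof by cases properties. A short argument shows that it is not (see Theorem~\ref{thm: finitarity}).

The proofs start by turning the failure of a rule into the existence of a homomorphism of relational structures. For filters, a translation into graphs is due to P\v{r}enosil~\cite{prenosil-lattice}. Rules in few variables see only small quotients of a structure, so they cannot distinguish it from a suitable preimage of large girth. This idea is familiar from quasivarieties of graphs~\cite{caicedo} and from homomorphism dualities, both without distinguished elements~\cite{nesetril-tardif} and with them~\cite{actk}.

Two difficulties are specific to our problem. Rules can be iterated, so we need a whole tree of such preimages. Moreover, the dual of a De~Morgan lattice carries a transitive order, which creates new cycles and may prevent the tree from having a suitable finite quotient. We overcome this by keeping the chains of the order bounded. Besides duality, we use Rabin's theorem, the sparse incomparability lemma, and a theorem of Ne\v{s}et\v{r}il and Ossona de Mendez. Each is stated where it is first needed.

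\section{Frames and charts}

We first restate the problem in combinatorial terms. The signature is $\{\wedge,\vee,\neg\}$. We use two facts recorded in~\cite{prenosil-upsets}. Each extension of $\BD_\infty$ is complete with respect to a class of De~Morgan lattices with upsets, and $\BD_\infty$ is finitely axiomatizable (a result of Shramko~\cite{shramko}).

Fix a finite set $\K$ of De~Morgan lattices with upsets, each with at most $n$ elements, where $n\geq 2$. Its logic $\LL$ is finitary. Let $\LL_j$ be the extension of $\BD_\infty$ by the rules of $\LL$ in $j$ variables. De~Morgan lattices are locally finite, so up to equivalence these rules form a finite computable list. Thus $\LL$ is finitely axiomatizable if and only if $\LL=\LL_j$ for some $j$.

\subsection{Frames}

A \emph{frame} is a preordered set $X$ with an order-reversing involution $\partial$ and a family of finite subsets called \emph{tests}. The matrix $X^{+}$ consists of the upsets of $X$ with $\neg U:=X\setminus\partial U$. An upset is designated if it meets every test. A rule \emph{fails at} a test $t$ if some valuation designates its premises and makes its conclusion disjoint from $t$. A rule therefore fails in $X^{+}$ if and only if it fails at some test.

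By the duality of Cornish and Fowler~\cite{cornish-fowler}, each finite De~Morgan lattice with an upset has the form $X^{+}$ for a finite poset $X$. As tests one may take the complements of the undesignated upsets. We accordingly treat $\K$ as a set of frames with at most $n$ points and at most $n$ tests each.

\begin{fact}\label{fact: finite}
If $\LL\neq\LL_j$ and $j\geq 1$, then some finite De~Morgan lattice with a non-empty upset is a model of $\LL_j$ but not of $\LL$. If $j>n$, this matrix has the form $N^{+}$ for a finite poset $N$ whose tests are non-empty and have at most $n$ points.
\end{fact}

\begin{proof}
Some finite rule of $\LL$ fails in a model of $\LL_j$, hence in a finitely generated submatrix, which is finite. Its upset $F$ is non-empty. Otherwise the rule would be a theorem of $\LL$, and a one-variable instance of it would fail in a model of $\LL_j$.

The tests in $\K$ have at most $n$ points, so by the pigeonhole principle $\LL$ contains the $n$-adjunction rule $\{\bigwedge_{l\neq i}x_l\mid 1\leq i\leq n+1\}\vdash x_1\wedge\dots\wedge x_{n+1}$. For $j>n$ so does $\LL_j$. Take as tests the minimal subsets of the dual poset which meet every member of $F$. They are non-empty and they define $F$. Suppose that a test $t$ contains distinct points $y_1,\dots,y_{n+1}$. By minimality there are $U_i\in F$ with $U_i\cap t=\{y_i\}$. The valuation $x_l\mapsto\bigcup_{i\neq l}U_i$ then refutes $n$-adjunction at $t$, a contradiction.
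\end{proof}

\subsection{Rules as charts}

A \emph{chart} is a set of vertices with a symmetric adjacency relation $\sim$ (loops are allowed), a family of finite sets called tests, and a set of \emph{roots}. A frame $X$ and a test $t$ give the chart $X_t$. It has the points and tests of $X$, its set of roots is $\partial t$, and $x\sim y$ if and only if $x\leq\partial y$.

A \emph{homomorphism} $P\to P'$ is a function which preserves adjacency, sends tests onto tests, and sends roots to roots. A \emph{multimap} $f\colon P\mto P'$ assigns to each vertex $x$ a possibly empty set $f(x)\subseteq P'$ so that:
\begin{itemize}
\item if $x\sim y$, then $a\sim b$ for all $a\in f(x)$ and $b\in f(y)$,
\item $f[s]:=\bigcup_{x\in s}f(x)$ contains a test for each test $s$,
\item $f(x)$ contains a root for each root $x$.
\end{itemize}
Homomorphisms are multimaps, and multimaps compose.

\begin{lemma}[Rules and charts]\label{lemma: rules}
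\leavevmode
\begin{enumerate}[(i)]
\item For each rule $\rho$ in $j$ variables there is a chart $W_\rho$ with $4^j$ vertices such that $\rho$ fails in a frame $X$ at $t$ if and only if $X_t\to W_\rho$, if and only if $X_t\mto W_\rho$.
\item For each chart $P$ with $j$ vertices, at least one test, and at least one root, there is a rule $\rho_P$ in $j$ variables which fails in $X$ at $t$ if and only if $X_t\mto P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\rho$ be $\Gamma\vdash\varphi$. The vertices of $W_\rho$ are the sets of literals in the $j$ variables. Write $a\models\psi$ if the negation normal form of $\psi$ is true when exactly the literals in $a$ are true. Put $a\sim b$ if there is no variable which lies in one of $a,b$ while its negation lies in the other. A set of vertices is a test if each premise is true at one of its members. The roots are the vertices $a\models\neg\varphi$.

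If a valuation $v$ refutes $\rho$ at $t$, then sending $x$ to the set of literals $l$ with $x\in v(l)$ is a homomorphism $X_t\to W_\rho$. Conversely, given $f\colon X_t\mto W_\rho$, let $v(p)$ be the upset generated by the points $y$ such that $p\in b$ for some $b\in f(y)$. If $\neg p\in a\in f(x)$, then no such $y$ lies below $\partial x$, so $x\in v(\neg p)$. Hence $a\in f(x)$ and $a\models\psi$ imply $x\in v(\psi)$. The premises are therefore designated and $\partial t\subseteq v(\neg\varphi)$, which means that $v(\varphi)$ misses $t$.

(ii) Take a variable $p_a$ for each vertex $a$ and put $\chi_a:=p_a\wedge\bigwedge_{b\not\sim a}\neg p_b$. The premises of $\rho_P$ are the formulas $\bigvee_{a\in U}\chi_a$, where $U$ meets every test of $P$. Its conclusion is $\neg\bigvee_{a\in R}\chi_a$, where $R$ is the set of roots.

Given $f\colon X_t\mto P$, let $v(p_a)$ be the upset generated by $\{x\mid a\in f(x)\}$. As in (i), $a\in f(x)$ implies $x\in v(\chi_a)$, so $v$ refutes $\rho_P$ at $t$. Conversely, given a refuting valuation $v$, put $f(x):=\{a\mid x\in v(\chi_a)\}$. If $a\in f(x)$, $b\in f(y)$ and $a\not\sim b$, then $y\in v(p_b)$ and $\partial x\notin v(p_b)$, so $x\not\sim y$. If $f[s]$ contained no test, then its complement $U$ would give a premise whose value misses $s$. The condition on roots holds because the conclusion misses $t$.
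\end{proof}

Call a chart $P$ \emph{covered} if $M_s\mto P$ for some $M\in\K$ and some test $s$ of $M$. Call it \emph{$k$-covered} if every chart $P'$ with at most $k$ vertices and $P\to P'$ is covered. Both properties pass from the source of a homomorphism to its target, and covered charts are $k$-covered. Put
\[
q:=n^2+n.
\]
If $P$ is covered and its tests have at most $n$ elements, then a subchart induced on at most $q$ vertices is covered. Indeed, we only need one test of $P$ for each test of $M$ and one root of $P$ for each root of $M_s$.

\begin{fact}\label{fact: local}
Let $X$ be a frame whose tests are non-empty.
\begin{enumerate}[(i)]
\item If each $X_t$ is $4^j$-covered, then $X^{+}$ is a model of $\LL_j$.
\item If $X^{+}$ is a model of $\LL_j$, then each $X_t$ is $j$-covered.
\item If $X$ is finite, then $X^{+}$ is a model of $\LL$ if and only if each $X_t$ is covered.
\end{enumerate}
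\end{fact}

\begin{proof}
By Lemma~\ref{lemma: rules}, $\rho$ holds in $\LL$ if and only if $W_\rho$ is not covered, and $\rho_P$ holds in $\LL$ if and only if $P$ is not covered. The first equivalence gives (i), the second gives (ii), and (iii) follows by taking $j$ large.
\end{proof}

\section{Deciding finite axiomatizability}

We now show that a failure of finite axiomatizability is always witnessed by tree-like frames whose width we can compute in advance.

\subsection{Frames of bounded width}

A \emph{decomposition of width $w$} of a partially ordered frame is a finitely branching rooted tree labelled by $\partial$-closed sets of at most $w$ points, called \emph{bags}, such that:
\begin{itemize}
\item the bags containing any given point form a non-empty subtree,
\item each test lies in a bag,
\item the order is generated by its restrictions to the bags.
\end{itemize}
If $x\leq y$ and $x,y$ occur on opposite sides of an edge of the tree, then $x\leq z\leq y$ for some $z$ lying in both bags of that edge.

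A \emph{$k$-counterexample of width $w$} is a frame $X$ with such a decomposition in which the size of chains is bounded, the tests are non-empty and have at most $n$ points, each $X_t$ is $k$-covered, and some $X_t$ is not covered.

A \emph{thread} is a sequence $y_0\leq y_1\leq\dots\leq y_m$ with $y_i\in\beta_i\cap\beta_{i+1}$, where $\beta_0,\beta_1,\dots$ are the bags along a descending path of the tree.

\begin{lemma}[Threads]\label{lemma: threads}
If a frame with a decomposition of width $w$ has arbitrarily large chains, then it has threads with arbitrarily many strict steps.
\end{lemma}

\begin{proof}
The \emph{birthplace} of a point is the highest bag containing it. Refine a large chain to a strictly increasing sequence of at least $2^s$ points in which consecutive points share a bag. The bags meeting this sequence form a subtree, so one of its points is born at or above the birthplaces of all the others. Select this point, keep the longer of the two remaining parts of the sequence, and repeat. We obtain $s$ points whose birthplaces descend weakly along a path. Each of them is either smaller than all later ones or greater than all later ones.

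Keep those of the more frequent kind, apply $\partial$ if necessary, and keep one point for each birthplace. This gives $x_1<\dots<x_r$ with strictly descending birthplaces and $r\geq s/2w$. Between $x_i$ and $x_{i+1}$, successively interpolate a point for each edge of the tree between their birthplaces. The last of these points lies in the parent of the birthplace of $x_{i+1}$, so it is strictly smaller than $x_{i+1}$. The interpolated points thus form a thread with at least $r-2$ strict steps.
\end{proof}

Rabin's theorem~\cite{rabin69,rabin72} states that satisfiability of monadic second-order sentences over finitely labelled binary trees is decidable, and that each satisfiable sentence has a \emph{regular} model, one with finitely many subtrees up to isomorphism. The use of regularity below to obtain a bound is in the spirit of~\cite{bojanczyk}.

\begin{lemma}[Finding counterexamples]\label{lemma: decide}
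Given $\K$, $k$ and $w$, it is decidable whether there is a $k$-counterexample of width $w$.
\end{lemma}

\begin{proof}
By duplicating bags we may take the tree to be binary. Encode a decomposition in the usual way. The label of a node describes its bag as a frame on some of the slots $1,\dots,w$, and it says which slots are identified with which slots of the parent. Points are classes of pairs (node, slot). The order, the involution, the tests, and quantification over sets of points are all expressible in monadic second-order logic.

Being covered is then expressible, since it is witnessed by $q$ vertices. Being $k$-covered is expressible too: it says that there is no homomorphism to any of the finitely many uncovered charts with at most $k$ vertices. We can therefore write a sentence saying that the generated order is antisymmetric, that it induces on each bag the order given by the label, and that the frame is a $k$-counterexample, except that ``the size of chains is bounded'' is replaced by ``there is no infinite chain''.

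Each counterexample satisfies this sentence. Conversely, consider a regular model of it. In a thread with sufficiently many strict steps, there are $y_i<y_{i'}$ which occupy the same slot at the roots $\beta_{i+1}$ and $\beta_{i'+1}$ of isomorphic subtrees. The part of the thread between them is recorded in the labels, so it can be repeated forever. This gives an infinite chain, which is excluded. By Lemma~\ref{lemma: threads} the size of chains is bounded.
\end{proof}

The next proof uses the theorem of Ne\v{s}et\v{r}il and Ossona de Mendez that classes of relational structures of bounded expansion have all restricted dualities~\cite{sparsity,nodm}. We need the following case. Fix a finite relational signature, a number $w$, and a finite set $\mathcal{F}$ of finite connected structures. Call a structure $\mathcal{F}$-free if no member of $\mathcal{F}$ maps homomorphically to it. Then there is a finite $\mathcal{F}$-free structure to which every finite $\mathcal{F}$-free structure of tree-width at most $w$ maps.

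\begin{lemma}[Finite quotients]\label{lemma: quotient}
If there is a $4^j$-counterexample of some width, then $\LL\neq\LL_j$.
\end{lemma}

\begin{proof}
Let $X$ be a counterexample in which $X_t$ is not covered and chains have at most $d$ points. By Fact~\ref{fact: local}, $X^{+}$ is a model of $\LL_j$. It suffices to find a finite uncovered chart $P$ with $X_t\to P$, since $\rho_P$ then holds in $\LL$ and fails in $X^{+}$.

Let $\mathfrak{X}$ be the structure on $X$ with four relations: the graph of $\partial$, the set of roots $\partial t$, the $n$-ary relation listing the tests (with repetitions allowed), and the relation $x\preceq y$ which holds if $x\leq y$ and $x,y$ share a bag. It has bounded tree-width. Let $\mathcal{F}$ consist of the connected structures with at most $q+q^2d$ elements which do not map to $\mathfrak{X}$. By the theorem above and compactness, $\mathfrak{X}$ maps to a finite $\mathcal{F}$-free structure $\mathfrak{D}$. Each substructure of $\mathfrak{D}$ with at most $q+q^2d$ elements maps back to $\mathfrak{X}$, one component at a time.

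Let $P$ be the chart on $\mathfrak{D}$ whose roots and tests are given by the corresponding relations. Put $a\sim b$ if $a\preceq a_1\preceq\dots\preceq a_d$ for some $a_1,\dots,a_d$ with $(a_d,b)$ in the relation for $\partial$, or if the same holds with $a$ and $b$ exchanged. On $\mathfrak{X}$ this definition yields exactly $X_t$, so $X_t\to P$. Suppose that $P$ is covered. This is witnessed by at most $q$ vertices, together with at most $q^2d$ elements witnessing their adjacencies. Mapping all of these back to $\mathfrak{X}$ shows that $X_t$ is covered, a contradiction.
\end{proof}

\subsection{Extendable maps}

In this subsection and the next, $N$ is a finite partially ordered frame with non-empty tests, and all tests of all frames have at most $n$ points. A homomorphism of frames preserves $\leq$ and $\partial$ and sends tests onto tests. The subframe on a $\partial$-closed set has the induced order and the tests contained in that set. The \emph{union} of a family of frames whose involutions agree has all their points and tests, and the preorder generated by their preorders.

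Let $Y$ be a finite $\partial$-closed subset of a frame $A$. A map $\pi\colon Y\to N$ is \emph{extendable in $A$} if for each $S\subseteq A$ with $|S|\leq q$ it extends to a homomorphism into $N$ from the subframe on $Y\cup S\cup\partial S$. Restrictions of extendable maps to $\partial$-closed sets are extendable.

\begin{lemma}[Gluing]\label{lemma: gluing}
Let $A$ be the union of frames $A_i$, any two of which intersect within $Y$. If the restriction of $\pi$ to $Y\cap A_i$ is extendable in $A_i$ for each $i$, then $\pi$ is extendable in $A$.
\end{lemma}

\begin{proof}
Given $S$, take the union of the extensions for the sets $S\cap A_i$. It preserves $\partial$ and tests. It is monotone because each inequality in $A$ splits, at points of $Y$, into inequalities which hold in single frames $A_i$.
\end{proof}

Fix a strictly monotone $\eta\colon N\to\mathbb{R}$ with $\eta(\partial x)=-\eta(x)$ which vanishes only at fixpoints of $\partial$. A small perturbation of $|{\downarrow}x|-|{\uparrow}x|$ will do. The \emph{sign} of a point $x$ is the sign ($+1$, $0$ or $-1$) of $\eta(x)$.

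Let $t$ be a test of $N$ and put $B:=t\cup\partial t$. For $z,z'\in N\setminus B$ of the same sign, let $\theta\colon B\cup\{z,\partial z\}\to B\cup\{z',\partial z'\}$ be the bijection which fixes $B$ and sends $z$ to $z'$. We say that $z$ and $z'$ have the same \emph{type} if, for each frame $D$ with at most $2q+2n+2$ points and each partial map $\sigma$ from $D$ to $B\cup\{z,\partial z\}$,
\[
\sigma\text{ extends to a homomorphism }D\to N\iff\theta\sigma\text{ does}.
\]
In that case $\theta$ is an order isomorphism, and $\partial z$ and $\partial z'$ have the same type. Let $T$ be the set of types, let $[z]$ be the type of $z$, and put $\partial[z]:=[\partial z]$. By definition, points of the same type can be exchanged:
\begin{equation}\label{eq: transfer}
\text{if an injection $\pi$ into $B\cup\{z,\partial z\}$ is extendable in $A$, then so is $\theta\pi$.}
\end{equation}

Let $p$ be the number of pairs consisting of a frame on an initial segment of $\{1,\dots,2q+2n+2\}$ and a partial map from it to a set of $2n+2$ symbols. Then $p\leq 2^{2^{O(n\log n)}}$. Put
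\[
\kappa=\kappa(n):=2n+3\cdot 2^{p}.
\]
Then $|B|+|T|\leq\kappa$. Let $\overline{N}_t$ be the image of the chart $N_t$ under the map which fixes the points of $B$ and sends every other point to its type.

\subsection{Gadgets}

Suppose that each $N_t$ is $\kappa$-covered, and let $k$ be arbitrary. For each test $t$ we build a finite frame $G_t$ which is $k$-covered at $t$, but whose small parts map to $N$.

We use the sparse incomparability lemma (\cite{feder-vardi}, \cite[Theorem~1]{kun}). For each finite relational structure $\mathfrak{S}$ and all $m,g$ there is a finite structure $\mathfrak{S}'\to\mathfrak{S}$ of girth greater than $g$ which maps to exactly the same structures with at most $m$ elements as $\mathfrak{S}$ does. Here large girth means that no tuple has a repeated entry and that there is no short cycle of alternating elements and tuples. Put
\begin{align*}
u&:=n(2^\kappa+\kappa^2), & m&:=k^\kappa, & h&:=m(u-1)+1,\\
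L&:=(2n+1)(2h+2), & a&:=4n+2q, & g&:=(L+1)a^2+2^a+a+1.
\end{align*}
Apply the lemma to $\{1,\dots,h\}$ with the relation consisting of all strictly increasing $u$-tuples. We obtain a finite set $V$ and a relation $R\subseteq V^u$ such that:
\begin{itemize}
\item there is a \emph{level} map $V\to\{1,\dots,h\}$ which strictly increases along each tuple of $R$,
\item each colouring of $V$ with $m$ colours makes some tuple of $R$ monochromatic,
\item the girth is greater than $g$.
\end{itemize}
Such $V$ and $R$ can be found from $n$ and $k$ by exhaustive search. It matters that $h$, and hence $L$, was chosen before the girth.

Fix $t$. For each test of $\overline{N}_t$ choose a test of $N$ which maps onto it. For each adjacent pair in $\overline{N}_t$ choose an adjacent pair in $N_t$ which maps onto it. Call the chosen sets \emph{test cells} and \emph{pair cells}. Note that $t$ is a test cell. There are at most $2^\kappa+\kappa^2$ cells, so we can reserve for each cell its own $n$ positions in a $u$-tuple.

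The points of $G_t$ are $B\sqcup(V\times T)$, with $\partial(v,\tau):=(v,\partial\tau)$. We call $B$ its \emph{base}. Let $\bar v\in R$ and let $e$ be a cell. List the $\partial$-orbits of $(e\cup\partial e)\setminus B$ as $o_1,\dots,o_r$ in order of non-decreasing $|\eta|$. Let $v_1,\dots,v_r$ be the first $r$ entries of $\bar v$ in the positions reserved for $e$. For $\gamma:=(\bar v,e)$ define
\[
\lambda_\gamma\colon B\cup e\cup\partial e\to G_t,\qquad \lambda_\gamma(b):=b\ \ (b\in B),\qquad \lambda_\gamma(z):=(v_i,[z])\ \ (z\in o_i).
\]
This map is injective and commutes with $\partial$. The \emph{block} $Y_\gamma$ is its image, with the order copied from $N$. If $e$ is a test cell, then $Y_\gamma$ is a \emph{test block} and has the single test $\lambda_\gamma[e]$. Otherwise it has no tests. Let $\pi_\gamma\colon Y_\gamma\to N$ be the inverse of $\lambda_\gamma$. The frame $G_t$ is the union of the blocks and of the remaining points, the latter ordered discretely. Write $x\prec y$ if $x<y$ in some block.

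\begin{lemma}[Basic properties of gadgets]\label{lemma: gadget}
Each $\prec$-walk in $G_t$ has at most $L$ points, so $G_t$ is partially ordered. The chart $(G_t)_t$ is $k$-covered.
\end{lemma}

\begin{proof}
Say that $b\in B$ is represented by itself and that $(v,\tau)$ is represented by the points of type $\tau$. Suppose that $x\prec y$ and that $b\in B$ lies below the representatives of $x$ in $N$. Then $b$ lies strictly below one representative of $y$, hence strictly below all of them. A walk therefore visits each point of $B$ at most once. Outside $B$, the product of the sign of $\tau$ and the level of $v$ strictly increases along $\prec$, by our ordering of the orbits. Each stretch outside $B$ thus has at most $2h+1$ points. This gives the bound.

Let $c\colon(G_t)_t\to P$ with $|P|\leq k$. Colour $v\in V$ by the function $\tau\mapsto c(v,\tau)$, and take a monochromatic tuple $\bar v\in R$. Define $c'\colon\overline{N}_t\to P$ by $c'(b):=c(b)$ and $c'(\tau):=c(v,\tau)$, where $v$ is any entry of $\bar v$. Each test and each adjacency of $\overline{N}_t$ comes from a cell $e$, and its image under $c'$ is the image of $e$ under $c\lambda_{(\bar v,e)}$. So $c'$ is a homomorphism. Hence $N_t\to P$, and indeed the image of $N_t$ under this map has at most $\kappa$ vertices, so $P$ is covered.
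\end{proof}

\begin{lemma}[Attaching frames to a gadget]\label{lemma: attach}
For each test block $Y_\gamma$ with $\gamma=(\bar v,e)$, let $A_\gamma$ be a frame which contains $\lambda_\gamma[e\cup\partial e]$ and is otherwise disjoint from $G_t$ and from the other such frames. Suppose that the restriction of $\pi_\gamma$ to $\lambda_\gamma[e\cup\partial e]$ is extendable in $A_\gamma$. Let $A$ be the union of $G_t$ and the frames $A_\gamma$. Then for every block $Y_\delta$ the map $\pi_\delta$ is extendable in $A$.
\end{lemma}

\begin{proof}
Let $\widehat{Y}_\gamma$ be the union of $Y_\gamma$ and $A_\gamma$ for test blocks, and $Y_\gamma$ for other blocks. By Lemma~\ref{lemma: gluing}, $\pi_\gamma$ is extendable in $\widehat{Y}_\gamma$. In particular, $\widehat{Y}_\gamma$ induces on $Y_\gamma$ its original order.

Fix $\delta$ and $S\subseteq A$ with $|S|\leq q$. The set $Z:=Y_\delta\cup S\cup\partial S$ has at most $a$ points. Take a sequence of generating inequalities which witnesses $x\leq y$ in $A$, and cut it at the points of $G_t$. A stretch between consecutive points of $G_t$ lies in a single $\widehat{Y}_\gamma$, so it can be replaced by an equality or by one $\prec$-step. By Lemma~\ref{lemma: gadget}, $x\leq y$ is thus witnessed in the union of at most $L+1$ of the frames $\widehat{Y}_\gamma$. Each point and each test of $Z$ requires at most one more. So there is a set $\Lambda\ni\delta$ of at most $g$ indices with the following property. The union $A'$ of the frames $\widehat{Y}_\gamma$ for $\gamma\in\Lambda$ and of the discretely ordered points of $G_t$ contains $Z$, and it induces the same subframe on $Z$ as $A$ does. It suffices to prove that $\pi_\delta$ is extendable in $A'$.

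Consider the bipartite graph which joins $\gamma\in\Lambda$ to the $\partial$-orbits of $V\times T$ contained in $Y_\gamma$. Send $(\bar v,e)$ to $\bar v$ and the orbit of $(v,\tau)$ to $v$. This maps the graph into the incidence graph of $(V,R)$. The map is injective on each neighbourhood, because distinct cells use disjoint positions and the distinct orbits in a block use distinct entries. Since the girth exceeds $g$, our graph is a forest. Root each component, choosing $\delta$ as the root of its component.

For a node $\xi$ of the forest, let $A^{\xi}$ be the union of $B$ and the orbits at or below $\xi$, ordered discretely, and of the frames $\widehat{Y}_\gamma$ with $\gamma$ at or below $\xi$. We prove two claims by induction from the leaves.
\begin{enumerate}[(a)]
\item For $\gamma\in\Lambda$, the map $\pi_\gamma$ is extendable in $A^{\gamma}$.
\item For an orbit $\nu=\{(v,\tau),(v,\partial\tau)\}$ and any $z$ of type $\tau$, the map which fixes $B$ and sends $(v,\tau),(v,\partial\tau)$ to $z,\partial z$ is extendable in $A^{\nu}$.
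\end{enumerate}
For (a), glue $\widehat{Y}_\gamma$ and the frames $A^{\nu}$ for the children $\nu$ of $\gamma$. They intersect within $Y_\gamma$, and (b) applies to each $\nu$. For (b), let $\gamma$ be a child of $\nu$. By (a), the restriction of $\pi_\gamma$ to $B\cup\nu$ is extendable in $A^{\gamma}$. It sends $(v,\tau)$ to some point of type $\tau$, which by~\eqref{eq: transfer} we may replace by $z$. Now glue the frames $A^{\gamma}$ and the discrete frame $B\cup\nu$, which intersect within $B\cup\nu$.

Finally, the frames $A^{\xi}$ for distinct roots $\xi$ intersect in $B$, and the identity on $B$ is extendable in each of them. One more application of Lemma~\ref{lemma: gluing} shows that $\pi_\delta$ is extendable in $A'$.
\end{proof}

Taking each $A_\gamma$ to be the discrete frame on $\lambda_\gamma[e\cup\partial e]$ shows that $G_t$ induces on each block, and hence on its base, exactly the order copied from $N$.

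\subsection{The finite basis theorem}

Put $w(n,k):=2n+\kappa|V|$. This is a computable function which bounds the size of the gadgets.

\begin{lemma}[Amplification]\label{lemma: amplify}
If $\LL\neq\LL_\kappa$, then for every $k$ there is a $k$-counterexample of width $w(n,k)$.
\end{lemma}

\begin{proof}
By Facts~\ref{fact: finite} and~\ref{fact: local}, there is a frame $N$ as in the last two subsections such that each $N_t$ is $\kappa$-covered and some $N_{t_0}$ is not covered. Start with $G_{t_0}$. To each test block $Y_\gamma$, $\gamma=(\bar v,e)$, of each gadget present, attach a new copy of $G_e$ by identifying its base with $\lambda_\gamma[e\cup\partial e]$ via $\lambda_\gamma$. Continue forever, and let $X$ be the union.

At each step two posets are glued along a set on which their orders agree. So $X$ is a poset, each gadget is a subposet of it, and the gadgets are the bags of a decomposition of width $w(n,k)$. Each test of $X$ has a gadget attached to it, so $X$ is $k$-covered at each test by Lemma~\ref{lemma: gadget}.

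Consider the part of $X$ consisting of a gadget and its descendants down to a finite depth. By Lemma~\ref{lemma: attach} and induction on that depth, the identification of the base of the gadget with a subset of $N$ is extendable in this part. Each finite subframe of $X$ is already a subframe of the part below $G_{t_0}$ of some finite depth. Hence the identity on $t_0\cup\partial t_0$ is extendable in $X$. Every subchart of $X_{t_0}$ on at most $q$ vertices thus maps to $N_{t_0}$, so $X_{t_0}$ is not covered.

It remains to bound the chains. Each point $y_i$ of a thread lies in the base of the gadget $\beta_{i+1}$, so it is a copy of a point $z_i\in N$. Both $y_i$ and $y_{i+1}$ lie in the block $Y_\gamma$ of $\beta_{i+1}$ to which $\beta_{i+2}$ is attached, and the order embedding $\pi_\gamma$ sends them to $z_i$ and $z_{i+1}$. Therefore $z_0\leq z_1\leq\cdots$, with the same strict steps as the thread. No thread has $|N|$ strict steps, and Lemma~\ref{lemma: threads} applies.
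\end{proof}

\begin{theorem}[Finite basis theorem for logics of upsets]\label{thm: main}
Let $\LL$ be the logic of a finite set $\K$ of De~Morgan lattices with upsets, each with at most $n$ elements, and let $\kappa:=\kappa(n)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\LL$ has a finite Hilbert-style axiomatization,
\item $\LL$ is axiomatized relative to $\BD_\infty$ by its rules in $\kappa$ variables,
\item there is no $4^\kappa$-counterexample of width $w(n,4^\kappa)$.
\end{enumerate}
These conditions are decidable from $\K$. When they hold, a finite axiomatization can be computed.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). If (ii) fails, then Lemma~\ref{lemma: amplify} gives a $4^j$-counterexample of width $w(n,4^j)$ for each $j$. So (iii) fails, and by Lemma~\ref{lemma: quotient} so does (i). If (iii) fails, then (ii) fails by Lemma~\ref{lemma: quotient}. Condition (iii) is decidable by Lemma~\ref{lemma: decide}, and the rules in (ii) can be listed.
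\end{proof}

\section{Finitely generated extensions of $\BD_1$}\label{sec: filters}

For filters, charts reduce to graphs and the finitely axiomatizable logics can be listed. The reduction is a variant of the description of the finite reduced models of $\BD_1$ in~\cite{prenosil-lattice}. We prove what we need of it.

\subsection{Marked graphs}

Graphs may have loops. A loop counts as an edge and makes its vertex its own neighbour. A \emph{marked graph} is a graph with a set of marked vertices, none of which has a neighbour other than itself. It determines a frame $X(G)$ with points $x$ and $\partial x$ for $x\in G$ and with tests $\{x\}$ for $x\in G$. Besides reflexivity, we put $x\leq\partial y$ if $x\sim y$, and $\partial x\leq x$ if $x$ is marked. By the logic of $G$ we mean the logic of $X(G)^{+}$, and we call $G$ a model if $X(G)^{+}$ is one. Disjoint unions $G+G'$ correspond to products of matrices.

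We say that $(G,x)$ \emph{covers} $(G',x')$ if some graph homomorphism $G\to G'$ sends $x$ to $x'$, and $x'$ is marked whenever $x$ is. Other marks play no role. A marked graph covers a vertex if one of its vertices does. Let $G^x$ be the chart obtained from $G$, with all its singletons as tests, by adding a single root $*$. The root is adjacent to $x$, and it has a loop if $x$ is marked.

\begin{fact}\label{fact: graphs}
Each finite De~Morgan lattice with a non-empty filter has the same logic as a finite marked graph. If $\LL$ is determined by finitely many finite marked graphs, called generators, then $X(G)_{\{x\}}$ is covered if and only if some generator covers $(G,x)$. In particular, a finite marked graph is a model of $\LL$ if and only if each of its vertices is covered by a generator.
\end{fact}

\begin{proof}
Such a matrix has the form $X^{+}$, where the tests of $X$ are the singletons from an antichain $G$. Give $G$ the relation $\sim$ and mark $x$ if $\partial x\leq x$. For $x,y\in G$ we have $y\sim\partial x$ if and only if $y\leq x$, that is, $y=x$. If $x$ is marked and $y\sim x$, then $y\leq\partial x\leq x$, so $G$ is a marked graph.

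Sending $*$ to $\partial x$ gives a homomorphism $G^x\to X_{\{x\}}$, and its converse relation is a multimap $X_{\{x\}}\mto G^x$. The same holds with $X(G)$ in place of $X$, for any marked graph $G$. By Lemma~\ref{lemma: rules}, $X^{+}$ and $X(G)^{+}$ have the same logic.

Given $f\colon G^x\mto G'^{x'}$, choose a vertex of $G'$ in $f(y)$ for each $y\in G$. Since $*\in f(*)$, this shows that $(G,x)$ covers $(G',x')$. The converse is clear, and the last claim follows from Fact~\ref{fact: local}.
\end{proof}

Let $\gI$ be an unmarked isolated vertex, $\gP$ a marked isolated vertex, and $\gB$ a marked loop. Let $\gE$ be a single edge, and let $\gC_\ell$ be the cycle of odd length $\ell$, with $\gC_1$ an unmarked loop. The graphs $\gI,\gP,\gB,\gE$ have the logics of $\mathbb{DM}_1,\mathbb{P}_1,\mathbb{B}_1,\mathbb{E}$ respectively. We put $\mathbb{C}_\ell:=X(\gC_\ell)^{+}$.

A matrix with no designated elements has the logic $\ATRIV$. Such matrices do not affect our problem.

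\begin{fact}\label{fact: atriv}
$\LL$ is finitely axiomatizable if and only if $\LL\cap\ATRIV$ is.
\end{fact}

\begin{proof}
To axiomatize $\LL\cap\ATRIV$, replace each axiom $\emptyset\vdash\psi$ of $\LL$ by $y\vdash\psi$ with $y$ a new variable. Conversely, $\LL$ is either $\LL\cap\ATRIV$ or its extension by any one theorem of $\LL$.
\end{proof}

\subsection{The finitely axiomatizable logics}

\begin{theorem}[Finite basis theorem for logics of filters]\label{thm: filters}
A finitely generated extension of $\BD_1$ is finitely axiomatizable if and only if it is $\LL$ or $\LL\cap\ATRIV$, where $\LL$ is the logic of one of the families
\[
\emptyset,\quad\{\gI\},\quad\{\gI+\gE\},\quad\{\gI+\gE,\gP\},\quad\{\gD\},\quad\{\gD+\gP\},\quad\{\gD,\gP\}
\]
with $\gD\in\{\gB,\gE,\gC_1,\gC_3,\gC_5,\dots\}$.
\end{theorem}

\begin{proof}
By the last two facts, we may assume that $\LL$ is determined by finitely many non-empty finite marked graphs.

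\emph{The listed logics are finitely axiomatizable.} Fix an odd $\ell$ and consider four conditions on a vertex $x$ of $G$:
\begin{enumerate}[(1)]
\item $x$ is marked,
\item $G$ has an edge,
\item $x$ has a neighbour,
\item $x$ lies on a closed walk of length $\ell$.
\end{enumerate}
They are preserved under covering, and they describe the vertices covered by $\gP$, $\gI+\gE$, $\gE$ and $\gC_\ell$ respectively. The vertices covered by $\gB$ are those satisfying (1) and (3). A graph is a model of the logic of $\gD+\gP$ if and only if each vertex either is covered by $\gD$ or satisfies (1) and (2). Indeed, in such a graph an endpoint of an edge is covered by $\gD$ or has a loop, so $\gD$ maps into the graph. Thus for each listed family, the finite models are the graphs in which every vertex satisfies a fixed positive Boolean combination $\Phi$ of (1)--(4).

Suppose that $x\in G$ violates $\Phi$. Put $i:=(\ell+1)/2$ and send $y\in G$ to $\min(\operatorname{dist}(x,y),i)$. Let $H$ be the image graph, with $0$ marked if and only if $x$ is. Each of (1)--(3) holds at $0$ only if it holds at $x$. The same is true of (4). A closed walk of length $\ell$ at $0$ must use a loop of $H$ at some $r$ with $2r+1\leq\ell$. Then $r<i$, so $G$ has an edge whose endpoints are at distance $r$ from $x$, which gives a closed walk of length $\ell$ at $x$.

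Hence $0$ violates $\Phi$, and $H^0$ is not covered. The rule $\rho_{H^0}$ has at most $i+2$ variables, holds in $\LL$, and fails in $X(G)^{+}$. Since $\LL_{i+2}$ contains adjunction, Facts~\ref{fact: finite} and~\ref{fact: graphs} give $\LL=\LL_{i+2}$.

\emph{There are no others.} Suppose that $\LL=\LL_j$ and put $k:=4^j$. If all vertices of all generators are marked, then each generator is equivalent to $\gP$, $\gB$ or $\gB+\gP$, and $\LL$ is the logic of one of these or of the empty family. If an edgeless generator has an unmarked vertex, then $\gI$ is a model and $\LL$ is its logic. Otherwise, choose an unmarked vertex $x$ of a generator $G$, and a graph $\gD$ with a vertex $d$, according to the first case which applies.
\begin{enumerate}[(a)]
\item Some unmarked vertex $x$ has no neighbour. Put $\gD:=\gI+\gE$ and let $d$ be its isolated vertex.
\item Some unmarked vertex $x$ lies in a bipartite component. Put $\gD:=\gE$.
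\item Let $\ell$ be the least odd number such that each unmarked vertex lies on a closed walk of length $\ell$. Let $x$ lie on no shorter odd closed walk, and put $\gD:=\gC_\ell$.
\end{enumerate}
In (b) and (c) the choice of $d$ is immaterial. In each case $(\gD,d)$ covers all unmarked vertices of the generators. We claim that $\gD$ is a model of $\LL$. Since $(\gD,d)$ covers every vertex of $\gD$, it suffices to show that a generator covers $(\gD,d)$. This is clear for $\gC_1$, so assume that $x$ has no loop.

Apply the sparse incomparability lemma to $G-x$, equipped with the unary predicate ``adjacent to $x$''. This gives a graph $Z\to G-x$ whose girth exceeds the size of every generator. Form $\widetilde{G}$ by joining $x$ to the vertices of $Z$ which satisfy the predicate. The chart $\widetilde{G}^{x}$ is $k$-covered. To see this, let $c\colon\widetilde{G}^{x}\to P$ with $|P|\leq k$. Then $Z$ maps to the graph on $\{b\in P\mid\{b\}\text{ is a test}\}$ with the predicate ``adjacent to $c(x)$''. Hence so does $G-x$, and $G^x\to P$.

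Start with a single vertex $x_0$. Attach a copy of $\widetilde{G}$ to it at $x$, attach a further copy to each new vertex in the same way, and so on. For the resulting graph $H$, the frame $X(H)$ has a decomposition of bounded width, has chains of at most two points, and is $k$-covered at each test. By Lemma~\ref{lemma: quotient} it is not a $k$-counterexample, so some generator covers $(H,x_0)$. The image of this generator meets each copy of $Z$ in a forest. It remains to map the image to $\gD$, sending $x_0$ to $d$.

In case (a), the image is a forest in which $x_0$ is isolated, so this is possible. In cases (b) and (c), $\gD$ is vertex-transitive and the copies of $\widetilde{G}$ are glued at single vertices in a tree-like manner. So it suffices to map to $\gD$ the subgraph of $\widetilde{G}$ induced on $x$ and a forest $F\subseteq Z$. In case (b) this subgraph is bipartite, since the component of $x$ maps to the component of $x$ in $G$.

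In case (c), colour $F$ properly with $0$ and $1$, and let $F_i$ be the set of neighbours of $x$ of colour $i$. A path in $F$ from $F_0$ to $F_1$ has odd length at least $\ell-2$, since otherwise $x$ would lie on an odd closed walk in $G$ shorter than $\ell$. Send $y\in F$ to
\[
\min(\operatorname{dist}_F(y,F_0),\ \ell-3+i),\quad\text{where $i$ is the colour of $y$.}
\]
This is a homomorphism to the path $0,1,\dots,\ell-2$ which sends $F_0$ to $0$ and $F_1$ to $\ell-2$. That path is $\gC_\ell-d$, so we can send $x$ to $d$. The claim is proved.

We must still account for the marked vertices of the generators. If $\gD$ covers them all, then $\LL$ is the logic of $\gD$. If one of them lies in an edgeless generator, then $\gP$ is a model and $\LL$ is the logic of $\{\gD,\gP\}$. Otherwise we are in case (b) or (c), each marked vertex lies in a generator with an edge, and some marked vertex $x'$ of a generator $G'$ has no loop. An endpoint of an edge is unmarked or has a loop, so $\gD$ maps into each generator with an edge. Thus $\gD+\gP$ covers all vertices of all generators.

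To see that $\gD+\gP$ is a model, form $\widetilde{G'}$ from $(G',x')$ as above, keeping $x'$ marked, and attach a copy of $\gD$ to each vertex other than $x'$. The resulting frame is $k$-covered at $\{x'\}$ and covered at all other tests. By Lemma~\ref{lemma: quotient}, some generator covers $x'$. Its image consists of the isolated vertex $x'$ and a forest with parts of copies of $\gD$ attached. So the image maps to $\gD+\gP$, with $x'$ going to $\gP$. The vertices of $\gD$ are covered because $\gD$ is a model. Hence $\LL$ is the logic of $\gD+\gP$.
\end{proof}

The logics of $\gC_1,\gC_3,\gC_5,\dots$ form a strictly descending chain, since $\gC_{\ell+2}$ maps to $\gC_\ell$ but not conversely. The matrix $\mathbb{DM}_1\times\mathbb{B}_1$ from the introduction corresponds to $\gI+\gB$. It falls under case (a), but it does not map to $\gI+\gE$, so its logic is not finitely axiomatizable. For another example, let $G$ be a non-empty finite loopless graph in which each vertex lies in a triangle. Then the logic of $G$ is finitely axiomatizable if and only if $G$ is $3$-colourable.

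\section{Finitarity}

Recall from~\cite{prenosil-upsets} that $\BD_n$ extends $\BD_\infty$ by $n$-adjunction. A logic has the \emph{$n$-proof by cases property} ($n$-PCP) if $\Gamma,\varphi_1\vee\dots\vee\varphi_{n+1}\vdash\psi$ holds whenever $\Gamma,\bigvee_{j\neq i}\varphi_j\vdash\psi$ holds for each $i$. The PCP is the case $n=1$. It is proved in~\cite[Section~3.1]{prenosil-upsets} that each \emph{finitary} extension of $\BD_n$ with the PCP, and each \emph{finitary} extension of $\BD_1$ with the $n$-PCP, is determined by finitely many finite De~Morgan lattices with upsets.

\begin{theorem}[Finitarity is automatic]\label{thm: finitarity}
Each extension of $\BD_n$ with the PCP and each extension of $\BD_1$ with the $n$-PCP is finitary.
\end{theorem}

\begin{proof}
Let $\LL$ be such an extension. Its finitary part $\LL'$ inherits the hypothesis, so $\LL'$ is the logic of a finite set $\K$ of finite matrices. Suppose that a rule of $\LL$ fails in a member of $\K$ under a valuation $v$. Identify the variables which have the same value under $v$. The resulting rule holds in $\LL$, still fails in that matrix, and has finitely many variables. By local finiteness it is equivalent over $\BD_\infty$ to a finite rule. It therefore holds in $\LL'$, a contradiction. Thus $\LL=\LL'$.
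\end{proof}

\end{document}
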